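\documentclass[12pt]{article}
\usepackage[margin=2cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{problem}{Problem}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\calA}{\mathcal{A}}
\newcommand{\calM}{\mathcal{M}}
\newcommand{\calP}{\mathcal{P}}
\newcommand{\calQ}{\mathcal{Q}}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\ud}{ud}

\begin{document}
\title{Characterization of matrices with robustly bounded Graver bases in the maximum norm}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Bria\'nski, Kouteck\'y, Kr\'al', Pek\'arkov\'a and Schr\"oder characterized the matrices whose Graver basis has bounded $\ell_1$-norm, and asked for a structural characterization in the case of the $\ell_\infty$-norm. We solve this problem for all classes of matrices that are closed under multiplying columns by bounded integers, which include the classes given by bounds on tree-depth and entry complexity. The Graver bases of a class and of its bounded column scalings have bounded $\ell_\infty$-norm if and only if the circuits have bounded $\ell_\infty$-norm and the column matroids exclude a fan as a minor. Equivalently, after adding auxiliary variables, the matrices can be brought to a sparse form that nests the $2$-stage and the $n$-fold structure to a bounded depth.

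We also bound the $\ell_\infty$-norm of the Graver basis in terms of that of the circuits for a wider family of matrices, which may contain totally unimodular blocks of any size. Our results imply that separable convex integer programming is fixed parameter tractable when parameterized by the $\ell_\infty$-norm of the circuits and the branch-depth of the constraint matrix.
\end{abstract}

\section{Introduction}

Many fixed parameter algorithms for integer programming rest on a bound on the Graver basis of the constraint matrix $A$. If its elements are small, then every non-optimal solution can be improved by a small step. Let $g_1(A)$ and $g_\infty(A)$ be the largest $\ell_1$-norm and $\ell_\infty$-norm of an element of the Graver basis, and let $c_1(A)$ and $c_\infty(A)$ be the same quantities for circuits. Kouteck\'y, Levin and Onn~\cite{KLO} showed that, for matrices with bounded entry complexity, bounded primal tree-depth implies that $g_\infty(A)$ is bounded, and bounded dual tree-depth implies that $g_1(A)$ is bounded. The first case covers $2$-stage and multi-stage programs, and the second covers $n$-fold and tree-fold programs.

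Bria\'nski, Kouteck\'y, Kr\'al', Pek\'arkov\'a and Schr\"oder~\cite{BKKPS} proved a converse for the $\ell_1$-norm. The parameter $g_1(A)$ is bounded exactly when $c_1(A)$ is, and this happens exactly when $A$ is row-equivalent to a matrix with bounded dual tree-depth and entry complexity. They asked~\cite[Problem 1]{BKKPS} for a structural characterization of matrices with bounded $g_\infty(A)$, and they noted that bounded incidence tree-depth is not sufficient. Even $4$-block programs, which were recently shown to be fixed parameter tractable~\cite{JOW,KLL}, have unbounded Graver bases~\cite{CKXS}. The general relation to circuits is $c_\infty(A)\le g_\infty(A)\le n\,c_\infty(A)$, where $n$ is the number of columns~\cite{ENV}.

The $\ell_\infty$-norm differs from the $\ell_1$-norm in one basic respect, which the following two matrices illustrate.
\[
\setlength{\arraycolsep}{3pt}
\begin{pmatrix}
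1&-1&0&0&0&0&0&0&0\\
0&1&1&-1&0&0&0&0&0\\
0&0&0&1&1&-1&0&0&0\\
0&0&0&0&0&1&1&-1&0\\
0&0&0&0&0&0&0&1&-1
\end{pmatrix}
\qquad
\begin{pmatrix}
2&-2&0&0&0&0&0&0&0\\
0&2&1&-3&0&0&0&0&0\\
0&0&0&3&5&-2&0&0&0\\
0&0&0&0&0&2&1&-3&0\\
0&0&0&0&0&0&0&3&-1
\end{pmatrix}
\]
The left matrix is totally unimodular, so it has $g_\infty=1$. The right one is obtained by multiplying the columns by numbers not exceeding five, and its Graver basis contains $(1,1,1,1,1,4,1,3,9)$. When the pattern is continued to $n$ rows, the circuits have entries at most $30$, while the Graver basis has an entry at least $3n-6$ (see Lemma~\ref{lm:fan}). Hence, no condition on the column matroid and the size of the entries can describe all matrices with bounded $g_\infty$. In this paper, we determine how far such conditions reach.

\subsection{Our contribution}

We now state our results. The definitions not given here can be found in Section~\ref{sec:prelim}.

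\subsubsection{Characterization of robustly bounded Graver bases}

An \emph{$s$-scaling} of a matrix is obtained by multiplying each column by an integer between $1$ and $s$. This amounts to imposing divisibility constraints on individual variables. A class $\calA$ of matrices has \emph{robustly bounded Graver bases} if, for every $s$, the parameter $g_\infty$ is bounded on the $s$-scalings of the matrices in $\calA$. Both tree-depth conditions of~\cite{KLO} yield such classes.

A matrix is \emph{$k$-arboreal} if it has entry complexity at most $k$ and its rows and columns can be partitioned into blocks of size at most $k$, possibly empty, such that
\begin{itemize}
\item the blocks are the nodes of a rooted tree of depth at most $k$,
\item the blocks at even depth consist of columns and those at odd depth consist of rows, and
\item the row and the column of every non-zero entry lie in adjacent blocks.
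\end{itemize}
A block of columns is common to all its children, as in a $2$-stage program. A block of rows adds up the contributions of its children, as in an $n$-fold program. A matrix $H$ is an \emph{extension} of $A$ if the integer kernel of $A$ is the projection of the integer kernel of $H$ to some of its coordinates. Our main result is the following.

\begin{theorem}
\label{thm:main}
The following statements are equivalent for every class $\calA$ of rational matrices.
\begin{enumerate}
\item[(a)] The class $\calA$ has robustly bounded Graver bases.
\item[(b)] The parameter $c_\infty$ is bounded on $\calA$, and there is a fan matroid that is not a minor of $M(A)$ for any $A\in\calA$.
\item[(c)] The parameter $c_\infty$ and the branch-depth are bounded on $\calA$.
\item[(d)] There exists $k$ such that every matrix in $\calA$ has a $k$-arboreal extension.
\end{enumerate}
\end{theorem}

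So every robust bound on $g_\infty$ arises from nesting the $2$-stage and the $n$-fold structure, although this structure may be hidden by row operations and by the elimination of variables. The main step of the proof, Lemma~\ref{lm:structure}, shows that small circuits force the two structures to separate from each other.

\subsubsection{Circuits and Graver bases in the maximum norm}

Theorem~\ref{thm:main} tells exactly when the equivalence of $c_1$ and $g_1$ from~\cite{BKKPS} has a counterpart for the $\ell_\infty$-norm.

\begin{corollary}
\label{cor:minor}
Let $\calM$ be a minor-closed class of matroids. There is a function $f$ such that $g_\infty(A)\le f(c_\infty(A))$ for all rational matrices $A$ with $M(A)\in\calM$ if and only if $\calM$ does not contain all fan matroids.
\end{corollary}

Our upper bound also holds beyond the robust setting. We introduce the \emph{unimodular depth} $\ud(A)$, which is defined like the branch-depth except that totally unimodular pieces need not be decomposed further.

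\begin{theorem}
\label{thm:ud}
There exists a computable function $f:\NN^2\to\NN$ such that every rational matrix $A$ satisfies
\[c_\infty(A)\le g_\infty(A)\le f(c_\infty(A),\ud(A)).\]
\end{theorem}

The unimodular depth is bounded for matrices of bounded incidence tree-depth, in particular for $4$-block matrices. It is also bounded for matrices $[I\mid N]$ such that $N$ is totally unimodular up to a bounded number of rows and columns. For all these matrices, large circuits are the only obstruction to a small Graver basis. A related proximity theorem for totally unimodular matrices with few additional rows is due to Aprile et al.~\cite{Aprile}.

Theorems~\ref{thm:main} and~\ref{thm:ud} do not settle \cite[Problem 1]{BKKPS} for every class. They leave open the classes of unbounded unimodular depth whose Graver bases are bounded but cease to be so after scaling. We return to these in Section~\ref{sec:concl}.

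\subsubsection{Fixed parameter algorithm for integer programming}

We consider programs
\begin{equation}
\label{eq:IP}
\min\Bigl\{\sum_{i=1}^n\varphi_i(x_i):\ Ax=b,\ \ell\le x\le u,\ x\in\ZZ^n\Bigr\},
\end{equation}
where $\ell,u\in\ZZ^n$ and the functions $\varphi_i$ are convex, integer-valued on integers, and given by an evaluation oracle. The size of the input includes the logarithm of the largest absolute value of $\varphi_i$ on $[\ell_i,u_i]$.

\begin{theorem}
\label{thm:alg}
There exists a fixed parameter algorithm for the parameterization by $c$ and $d$ that solves~\eqref{eq:IP} whenever $c_\infty(A)\le c$ and the branch-depth of $A$ is at most $d$. In particular, \eqref{eq:IP} is solvable in polynomial time on every class with robustly bounded Graver bases.
\end{theorem}

This extends the fixed parameter tractability for the parameterizations by $g_1(A)$, by $c_1(A)$, and by primal or dual tree-depth and entry complexity~\cite{BKKPS,KLO}. Neither parameter can be dropped unless $\mathrm{P}=\mathrm{NP}$. Subset sum needs a single row, and flow problems with parity constraints, whose matrices are $2$-scalings of network matrices, are NP-hard (see~\cite{Shi}).

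\section{Preliminaries}
\label{sec:prelim}

All matrices are rational, and $\|\cdot\|$ denotes the $\ell_\infty$-norm. The \emph{entry complexity} of a matrix is the maximum length of the binary encoding of an entry. In the lemmas and their proofs, \emph{bounded} means bounded by a computable function of those of the parameters $c$, $d$ and $k$ that appear in the statement. A matrix is \emph{small} if its entry complexity is bounded.

\subsection{Matrices}

Let $A$ be a matrix with columns indexed by $E$. For $X\subseteq E$, we write $A_X$ for the submatrix with the columns $X$, and $x_X$ for the restriction of a vector $x$ to $X$. We write $x\sqsubseteq y$ if $x_iy_i\ge 0$ and $|x_i|\le|y_i|$ for all $i$. A sum is \emph{conformal} if all summands lie in one orthant.

Let $W$ be a rational subspace. A \emph{circuit} of $W$ is a non-zero integer vector of $W$ with minimal support and coprime entries. The \emph{Graver basis} of $W$ consists of the $\sqsubseteq$-minimal non-zero integer vectors of $W$; it contains all circuits. Every integer vector of $W$ is a conformal sum of elements of the Graver basis, and every vector of $W$ is a conformal sum of positive multiples of circuits~\cite{Onn}. For a matrix, these notions refer to its kernel. We set $c_\infty=g_\infty=1$ if the kernel is trivial.

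A matrix is \emph{$k$-two-stage} if its entry complexity is at most $k$ and, apart from at most $k$ \emph{global} columns, its columns can be split into groups of size at most $k$ so that no row has non-zero entries in two groups. Such a matrix has primal tree-depth at most $2k$. Hence, the following is a special case of the bound from~\cite{KLO}; see~\cite{AH,EHKKLO,Klein} for related and explicit versions.

\begin{theorem}
\label{thm:twostage}
There is a computable function $f$ such that $g_\infty(H)\le f(k)$ for every $k$-two-stage matrix $H$.
\end{theorem}

We apply it through a counting argument of a kind familiar from $n$-fold programming~\cite{EHK}.

\begin{lemma}
\label{lm:count}
Let $h$ be an element of the Graver basis of a space $L$, written as a conformal sum of non-zero integer vectors, called \emph{pieces}. Assign to each piece a column of a matrix $H$. Suppose that, for every set of pieces, their sum lies in $L$ if and only if the columns assigned to them, counted with multiplicity, sum to zero. Then each column of $H$ is assigned to at most $g_\infty(H)$ pieces.
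\end{lemma}

\begin{proof}
Let $\mu$ be the vector counting the pieces assigned to each column. Since $H\mu=0$, the Graver basis of $H$ contains some $\mu'\sqsubseteq\mu$. The vector $\mu'$ counts a non-empty set of pieces. Their sum $h'$ is a non-zero vector of $L$ with $h'\sqsubseteq h$. So $h'=h$, the set contains all pieces, and $\mu=\mu'$.
\end{proof}

\subsection{Matroids}

We follow Oxley~\cite{Oxley}. The matroid of the columns of $A$ is denoted by $M(A)$, and its connectivity function is
\[\lambda(X)=\rank A_X+\rank A_{E\setminus X}-\rank A.\]
This function is symmetric and submodular. The \emph{fan} $F_n$ consists of a path with $n$ vertices and one more vertex adjacent to all of them. Its cycle matroid $M(F_n)$ is a \emph{fan matroid}.

Let $B$ be a basis of $M(A)$ and let $F=E\setminus B$. There is a unique matrix $N$, with rows indexed by $B$ and columns by $F$, such that $\ker A=\{x:x_B=Nx_F\}$. We call $N$ the \emph{standard matrix} for $B$, and $[I\mid -N]$ a \emph{standard form} of $A$. All our notions depend on the kernel only, so $A$ can be replaced by a standard form. We write $N[I,J]$ for the submatrix with rows $I$ and columns $J$, and $N[X]$ for $N[B\cap X,F\cap X]$. We use the following well-known facts.
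\begin{enumerate}
\item[(N1)] If $c_\infty(A)\le c$, then the entries of every standard matrix lie in the finite set
\[\Sigma_c=\{p/q:\ p,q\in\ZZ,\ |p|\le c,\ 1\le q\le c\},\]
because they are ratios of entries of fundamental circuits. In particular, they are multiples of $1/D$, where $D$ always denotes the least common multiple of $1,\ldots,c$.
\item[(N2)] If $N[I,J]$ is non-singular, then $(B\setminus I)\cup J$ is a basis. For $i\in B\setminus I$ and $f\in F\setminus J$, the $(i,f)$-entry of its standard matrix is $N_{if}-N[i,J]\,N[I,J]^{-1}N[I,f]$.
\item[(N3)] It holds that $\lambda(X)=\rank N[B\cap X,F\setminus X]+\rank N[B\setminus X,F\cap X]$.
\item[(N4)] Every minor of $M(A)$ with ground set $X$ is the matroid of $[I\mid -N[X]]$ for a suitable basis $B$. The vectors of $\ker A$ that vanish on $F\setminus X$ project bijectively onto the kernel of this matrix.
\end{enumerate}

\subsection{Depth parameters}

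A set $X\subseteq E$ is \emph{unimodular} if $N[X]$ is totally unimodular for some standard matrix $N$. Sets with at most one element are unimodular, and so are subsets of unimodular sets. We define \emph{$(d,k)$-decomposable} sets recursively.
\begin{itemize}
\item A set $X$ is $(0,k)$-decomposable if it is unimodular and $\lambda(X)\le k$.
\item For $d\ge1$, a set is $(d,k)$-decomposable if it has a partition into $(d-1,k)$-decomposable sets such that every union $Z$ of parts satisfies $\lambda(Z)\le k$.
\end{itemize}
\emph{Strictly} $(d,k)$-decomposable sets are defined in the same way, with the additional requirement $|X|\le1$ in the first item. The \emph{unimodular depth} $\ud(A)$ is the least $k\in\NN$ such that $E$ is $(k,k)$-decomposable. The \emph{branch-depth} of $A$ is the least $k\ge0$ such that $E$ is strictly $(k,k)$-decomposable. This is the branch-depth of $M(A)$ in the sense of DeVos, Kwon and Oum~\cite{DKO}, with the decomposition tree rooted at its center.

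Since $\lambda(Z\cap Y)\le\lambda(Z)+\lambda(Y)$, induction on $d$ gives the following.
\begin{enumerate}
\item[(D)] If $X$ is (strictly) $(d,k)$-decomposable and $\lambda(Y)\le k'$, then $X\cap Y$ is (strictly) $(d,k+k')$-decomposable.
\end{enumerate}

If the incidence graph of $A$ has tree-depth $h$, then $E$ is strictly $(h+1,2h)$-decomposable. Indeed, a union of subtrees hanging from one vertex of the elimination forest is separated from the rest by at most $h$ rows and columns, and removing a row or a column changes $\lambda$ by at most two.

The following theorem of Gollin, Hendrey, Mayhew and Oum~\cite[Corollary 1.3]{GHMO} relies on the grid theorem of Geelen, Gerards and Whittle~\cite{GGW}.

\begin{theorem}
\label{thm:fanminor}
For every $n$ and every finite field, there exists $d$ such that every matroid that is representable over this field and has branch-depth at least $d$ has a minor isomorphic to $M(F_n)$.
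\end{theorem}

\section{Structural results}
\label{sec:struct}

Throughout this section and the next one, $A=[I\mid -N]$ is in standard form for a basis $B$, it satisfies $c_\infty(A)\le c$, and $W=\ker A$.

For $X\subseteq E$, let $W_X$ be the projection of $W$ to the coordinates $X$. Let $G_X$ be the intersection of the column spaces of $A_X$ and $A_{E\setminus X}$. Then $\dim G_X=\lambda(X)$,
\[W_X=\{x\in\RR^X:A_Xx\in G_X\}\qquad\mbox{and}\qquad G_X=A_XW_X.\]
For a subspace $G$ of $\RR^B$, let $\Gamma(G,K)$ be the set of its vectors with norm at most $K$ whose entries are multiples of $1/D$. A vector of $G$ is determined by $\dim G$ suitable coordinates, so
\begin{equation}
\label{eq:gamma}
|\Gamma(G,K)|\le(2DK+1)^{\dim G}.
\end{equation}

\begin{lemma}
\label{lm:interface}
Let $X\subseteq E$ satisfy $\lambda(X)\le k$.
\begin{enumerate}
\item[(i)] Every circuit $h$ of $W_X$ satisfies $\|h\|\le c$ and $\|A_Xh\|\le c+kc^2$.
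\item[(ii)] There is a small matrix $C_X$ whose columns form a basis of $G_X$ such that, for every integer vector $x\in W_X$, the solution $z$ of $A_Xx=C_Xz$ is integral.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $Z\subseteq F\setminus X$ index a basis of the column space of $N[B\cap X,F\setminus X]$. By (N3), $|Z|\le k$. The vectors of $W$ that vanish on $F\setminus(X\cup Z)$ project bijectively onto $W_X$. Let $x$ be the one that projects to $h$. Any vector of $W$ supported within the support of $x$ projects to a multiple of $h$, and so it is a multiple of $x$. Hence, some multiple $tx$ with $t>0$ is a circuit of $W$. Since $th$ is integral and the entries of $h$ are coprime, $t\ge1$. It follows that $\|x\|\le c$. Moreover, $A_Xh=-A_{B\setminus X}x_{B\setminus X}-A_Zx_Z$. The columns of $A_{B\setminus X}$ are distinct unit vectors, so (i) follows from (N1).

The space $W_X$ is spanned by its circuits. Hence, there is a matrix $C$ whose columns are images of circuits under $A_X$ and form a basis of $G_X$. By (i), $DC$ is an integer matrix with bounded entries. Let $q$ be a non-zero maximal minor of $DC$. By Cramer's rule, $C_X=C/q$ is as required in (ii).
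\end{proof}

We next consider a partition $\calP$ of $E$ such that every union $Z$ of parts satisfies $\lambda(Z)\le k$. We say that such a partition has \emph{width} at most $k$. The first step is to collect all interaction between the parts in one matrix of bounded rank. This is in the spirit of the relation between rank-depth and shrub-depth shown in~\cite{DKO}.

\begin{lemma}
\label{lm:lowrank}
If $\calP$ has width at most $k$, then $N=N_0+R$, where $R$ is a small matrix of bounded rank, and the row and the column of every non-zero entry of $N_0$ lie in the same part of $\calP$.
\end{lemma}

\begin{proof}
Choose $I\subseteq B$ and $J\subseteq F$ of the largest possible size such that $N[I,J]$ is non-singular and no part meets both $I$ and $J$. Applying (N3) to the union of the parts meeting $I$ gives $|I|=|J|\le k$. Set
\[R_1=N[B,J]\,N[I,J]^{-1}N[I,F],\]
where $R_1=0$ if $I$ is empty. This is a small matrix of rank at most $k$. Call a part \emph{special} if it meets $I\cup J$. If $i\in B$ and $f\in F$ lie in two different non-special parts, then the $(i,f)$-entry of $N-R_1$ is zero, as otherwise $i$ and $f$ could be added to $I$ and $J$.

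Let $R_2$ be obtained from $N-R_1$ by setting to zero all entries whose row and column lie in the same part. Every non-zero entry of $R_2$ lies in one of the submatrices $(N-R_1)[B\cap X,F\setminus X]$ and $(N-R_1)[B\setminus X,F\cap X]$ for a special part $X$. There are at most $4k$ such submatrices and each has rank at most $2k$, so $\rank R_2\le 8k^2$. The matrix $R=R_1+R_2$ has the required properties.
\end{proof}

Lemma~\ref{lm:lowrank} describes a structure similar to a $4$-block program: every part may both depend on a few global quantities and contribute to them. We now show that only boundedly many pieces can do both. Call a set $Y\subseteq E$ \emph{private} if the matrix $A_Y$ is zero outside the rows $B\cap Y$.

\begin{lemma}
\label{lm:structure}
If $\calP$ has width at most $k$, then there are a partition $\calQ$ refining $\calP$ and a small matrix $U$ with a bounded number $r$ of linearly independent columns such that
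\begin{itemize}
\item $\lambda(Y)\le 2r$ for every $Y\in\calQ$, and
\item for all but boundedly many $Y\in\calQ$, the set $Y$ is private or the space $G_Y$ is contained in the column space of $U$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $N=N_0+R$ be as in Lemma~\ref{lm:lowrank} and let $r=\rank R$. Write $R=UV$, where $V$ consists of $r$ linearly independent rows of $R$. Then $U$ has $r$ linearly independent columns, and both $U$ and $V$ are small by Cramer's rule. Let $u_i$, $i\in B$, be the rows of $U$, and let $v_f$, $f\in F$, be the columns of $V$. A row $i$ is \emph{active} if $u_i\ne0$, and a column $f$ is \emph{active} if $v_f\ne0$.

Consider the bipartite graph on $B\cup F$ whose edges are the non-zero entries of $N_0$, and let $\calQ$ be the partition into its components. This partition refines $\calP$. Between different components, $N$ agrees with $R$. So (N3) gives $\lambda(Y)\le2r$ for every $Y\in\calQ$.

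If $Y$ has no active column, then $N$ agrees with $N_0$ on the columns $F\cap Y$, and so $Y$ is private. Suppose that $Y$ has no active row, and let $x\in W$. Then $x_{B\cap Y}=N_0[Y]x_{F\cap Y}$, which implies that $A_Yx_Y=-UV_{F\cap Y}x_{F\cap Y}$. Hence, $G_Y$ is contained in the column space of $U$. It remains to bound the number of \emph{mixed} components, those containing both an active row and an active column.

In each mixed component, choose a shortest path $i_1f_1i_2f_2\cdots i_lf_l$ from an active row to an active column. The path is induced, and $i_1$ and $f_l$ are its only active vertices. Let $I'$ be the set of its rows and $J'$ the set of its columns. The matrix $T'=N_0[I',J']$ is bidiagonal with all entries on the two diagonals non-zero. Therefore, $T'$ is non-singular and the $(f_l,i_1)$-entry $\alpha$ of its inverse is non-zero. Writing $U_{I'}$ for the rows $I'$ of $U$, we obtain the identity of $r\times r$ matrices
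\begin{equation}
\label{eq:path}
V_{J'}\,T'^{-1}\,U_{I'}=\alpha\,v_{f_l}u_{i_1}.
\end{equation}
Define the \emph{type} of the component to be the triple formed by $u_{i_1}$, $v_{f_l}$ and the sign of $\alpha$. Since $U$ and $V$ are small, there are boundedly many types. We show that at most $|\Sigma_c|+3$ components have the same type.

Fix a type with vectors $u$ and $v$, both non-zero. Since $U$ and $V$ have rank $r$, there are a row $i$ with $u_iv\ne0$ and a column $f$ with $uv_f\ne0$. Discard the at most two components containing $i$ or $f$. Let $\alpha_1,\ldots,\alpha_m$ be the numbers $\alpha$ of the remaining components of this type. They have the same sign, so the sums $\beta_t=\alpha_1+\cdots+\alpha_t$ are distinct.

For $1\le t\le m$, let $I$ and $J$ be the sets of rows and columns on the paths in the first $t$ components. The matrix $T=N_0[I,J]$ is block diagonal, and \eqref{eq:path} yields $V_JT^{-1}U_I=\beta_t\,vu$. Since $N[I,J]=T+U_IV_J$, we have
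\[\det N[I,J]=(1+\beta_t\,uv)\det T.\]
This is non-zero for all but at most one $t$. When it is non-zero,
\[V_J\,N[I,J]^{-1}\,U_I=(\beta_t\,vu)(I_r+\beta_t\,vu)^{-1}=\frac{\beta_t}{1+\beta_t\,uv}\,vu,\]
where $I_r$ is the identity matrix. As $i$ and $f$ lie in other components, $N[i,J]=u_iV_J$ and $N[I,f]=U_Iv_f$. By (N2), the number
\[N_{if}-\frac{\beta_t}{1+\beta_t\,uv}\,(u_iv)(uv_f)\]
is an entry of a standard matrix of $A$. Different values of $\beta_t$ give different numbers, and all of them lie in $\Sigma_c$ by (N1). Hence, $m\le|\Sigma_c|+1$, and the lemma follows.
\end{proof}

We will use Lemma~\ref{lm:structure} in the following setting. Suppose that $X$ is (strictly) $(d,k)$-decomposable with $d\ge1$. The parts of $X$ together with $E\setminus X$ form a partition of $E$ of width at most $k$. Apply the lemma to it, and call the members of $\calQ$ contained in $X$ the \emph{classes} of $X$. By (D), each class is (strictly) $(d-1,k+2r)$-decomposable. A class $Y$ that is not private is \emph{shared} if $G_Y$ is contained in the column space of $U$, and \emph{exceptional} otherwise. The number of exceptional classes is bounded.

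\section{Unimodular depth, circuits and Graver bases}
\label{sec:upper}

In this section, we prove Theorem~\ref{thm:ud}. The induction has to control also what a vector contributes to the rest of the matrix. We therefore say that $X\subseteq E$ is \emph{$K$-tame} if every element $h$ of the Graver basis of $W_X$ satisfies $\|h\|\le K$ and $\|A_Xh\|\le K$.

\begin{lemma}
\label{lm:leaf}
Every unimodular set $X$ with $\lambda(X)\le k$ is $K$-tame for a bounded $K$.
\end{lemma}

\begin{proof}
Let $N'$ be a standard matrix, for a basis $B'$ with complement $F'$, such that $N'[X]$ is totally unimodular. For $x\in\RR^X$, set
\[a(x)=x_{B'\cap X}-N'[X]\,x_{F'\cap X}.\]
The map $a$ is given by a totally unimodular matrix. A vector $x$ lies in $W_X$ if and only if $a(x)$ lies in the column space of $N'[B'\cap X,F'\setminus X]$. Note that $a(x)$ consists of some of the entries of $A'_Xx$, where $A'$ is the standard form for $B'$. By Lemma~\ref{lm:interface}(i) applied to $A'$ and by~\eqref{eq:gamma}, the map $a$ takes a bounded number $m$ of values on the circuits of $W_X$.

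Let $h$ be an element of the Graver basis of $W_X$, and write it as a conformal sum $\sum_j\alpha_jh^j$ of positive multiples of circuits of $W_X$. If $a(h^j)=0$ for some $j$, then $h^j$ is a circuit of the subspace $\ker a$ of $W_X$, and so its entries are $0$ and $\pm1$. Then $h^j\sqsubseteq h$, hence $h=h^j$, and we are done by Lemma~\ref{lm:interface}(i).

Otherwise, we claim that $\sum_j\alpha_j<2m$. If not, there is a non-zero integer vector $b$ such that the coefficients of the circuits with $a(h^j)=b$ sum to at least two. Then the polytopes $\{x\sqsubseteq h:a(x)=b\}$ and $\{x\sqsubseteq h:a(x)=2b\}$ are both non-empty. They are contained in $W_X$, and they are integral by total unimodularity. So $W_X$ contains two distinct non-zero integer vectors $x\sqsubseteq h$, which is impossible. The claim and Lemma~\ref{lm:interface}(i) give $\|h\|\le2mc$ and $\|A_Xh\|\le2m(c+kc^2)$.
\end{proof}

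\begin{lemma}
\label{lm:tame}
Every $(d,k)$-decomposable set $X$ is $K$-tame for a bounded $K$.
\end{lemma}

\begin{proof}
We use induction on $d$, for all $k$ simultaneously. The case $d=0$ is Lemma~\ref{lm:leaf}. Let $d\ge1$, and consider the classes of $X$ and the matrix $U$ from the end of Section~\ref{sec:struct}. By induction, all classes are $K'$-tame for a bounded $K'$.

Let $h$ be an element of the Graver basis of $W_X$, and let $z$ be the integer vector with $A_Xh=C_Xz$ from Lemma~\ref{lm:interface}(ii). Since the columns of $C_X$ are linearly independent, $(h,z)$ belongs to the Graver basis of
\[L=\{(x,y):A_Xx-C_Xy=0\}.\]
We split $(h,z)$ into pieces. For every class $Y$, the restriction $h_Y$ lies in $W_Y$, and we write it as a conformal sum of elements of the Graver basis of $W_Y$. We write $z$ as a conformal sum of unit vectors and their negatives.

Let $H$ be the matrix with the following columns:
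\begin{itemize}
\item the columns of $C_X$ and of $-C_X$,
\item the vectors of $\Gamma(G,K')$, where $G$ is the column space of $U$, and
\item a separate copy of the vectors of $\Gamma(G_Y,K')$ for each private or exceptional class $Y$.
\end{itemize}
Assign to each piece its image under $(x,y)\mapsto A_Xx-C_Xy$. Use a column of the first kind for the pieces of $z$, a column of the second kind for the pieces in shared classes, and a column belonging to $Y$ for the pieces in any other class $Y$. This assignment satisfies the hypothesis of Lemma~\ref{lm:count}.

By~\eqref{eq:gamma}, each class has boundedly many columns of $H$, and only boundedly many columns do not belong to a private class. The columns of a private class $Y$ vanish outside the rows $B\cap Y$, and these sets of rows are pairwise disjoint. Hence, $H$ is $k'$-two-stage for a bounded $k'$. By Theorem~\ref{thm:twostage} and Lemma~\ref{lm:count}, each column is assigned to boundedly many pieces. So $z$ and each $h_Y$ consist of boundedly many pieces, which bounds both $\|h\|$ and $\|A_Xh\|=\|C_Xz\|$.
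\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:ud}]
The first inequality holds because circuits belong to the Graver basis. The second is Lemma~\ref{lm:tame} with $X=E$ and $d=k=\ud(A)$.
\end{proof}

\section{Arboreal extensions and fans}
\label{sec:char}

In this section, we prove Theorem~\ref{thm:main}. We start by constructing the sparse form.

\begin{lemma}
\label{lm:extension}
Let $A$ be in standard form with $c_\infty(A)\le c$, and let $X$ be strictly $(d,k)$-decomposable. There is a $K$-arboreal matrix $H_X$ with $K$ bounded, whose variables include $x_X$ and a vector $z_X$ contained in the root block, such that the projection of its integer kernel to these variables is the set of integer solutions of $A_Xx_X=C_Xz_X$.
\end{lemma}

\begin{proof}
We again use induction on $d$. If $d=0$, then $|X|\le1$. The root block consists of $x_X$ and $z_X$, and its only child consists of a maximal linearly independent subset of the equations $A_Xx_X=C_Xz_X$.

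Let $d\ge1$, and consider the classes of $X$ and the matrix $U$. For each class $Y$, induction gives a matrix $H_Y$ with $z_Y$ in its root block; we take these on disjoint sets of variables. For each shared class $Y$, we have $C_Y=UT_Y$ for a matrix $T_Y$, which is small by Cramer's rule. After dividing $U$ by a bounded integer, we may assume that all matrices $T_Y$ are integral.

The root block of $H_X$ consists of $z_X$, a vector $\bar z_Y$ for each exceptional class $Y$, and a vector $s$ with $r$ entries. To the equations of the matrices $H_Y$, we add
\begin{gather}
\bar z_Y=z_Y\quad\mbox{for each exceptional class $Y$,}\label{eq:exc}\\
s=\sum_{Y\text{ shared}}T_Yz_Y,\label{eq:shared}\\
C_Xz_X=Us+\sum_{Y\text{ exceptional}}C_Y\bar z_Y+\sum_{Y\text{ private}}C_Yz_Y.\label{eq:private}
\end{gather}
Every integer solution satisfies $A_Xx_X=\sum_YC_Yz_Y=C_Xz_X$. Conversely, suppose that integer vectors satisfy $A_Xx_X=C_Xz_X$. Then $x_X\in W_X$, and so $x_Y\in W_Y$ for every class $Y$. Lemma~\ref{lm:interface}(ii) provides integer vectors $z_Y$ with $A_Yx_Y=C_Yz_Y$, and these extend to an integer solution of the whole system.

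It remains to arrange the new equations into children of the root. For each exceptional class $Y$, the equations~\eqref{eq:exc} form a block, and the root of $H_Y$ is its child. The $r$ equations~\eqref{eq:shared} form a block, and the roots of $H_Y$ for all shared classes $Y$ are its children.

The equations~\eqref{eq:private} are indexed by $B$. For a private class $Y$, the matrix $C_Y$ vanishes outside the rows $B\cap Y$. So the equations indexed by $B\cap Y$ involve only $z_Y$ and the root block. They form a block, and the root of $H_Y$ is its child. The remaining equations involve only the root block and form one more block. Each block obtained from~\eqref{eq:private} involves boundedly many variables, so it has bounded size once linearly dependent equations are discarded. All entries are small, and the depth of the tree has grown by at most two.
\end{proof}

\begin{lemma}
\label{lm:arboreal}
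If $H$ is $k$-arboreal, then $g_\infty(H)$ is bounded.
\end{lemma}

\begin{proof}
We use induction on the depth of the tree. Let $g$ be an element of the Graver basis of $H$. For each block $Y$ at depth two, let $H_Y$ be the submatrix formed by the rows and columns in the subtree rooted at $Y$. The restriction of $g$ to the columns of $H_Y$ lies in $\ker H_Y$. By induction, it is a conformal sum of integer vectors of $\ker H_Y$ with bounded norm. We split the restriction of $g$ to the root block into unit vectors and their negatives. (If the depth is at most one, these are the only pieces.)

The image under $H$ of a piece from $\ker H_Y$ vanishes outside the parent block $R$ of $Y$, and it depends only on the at most $k$ entries of the piece in $Y$. Hence, for each block $R$ at depth one, the pieces below $R$ have boundedly many distinct images, and these images have bounded entry complexity. Let $H'$ be the matrix with one column for each such block $R$ and each such image, together with the columns of the root block and their negatives. The matrix $H'$ is $k'$-two-stage for a bounded $k'$. By Theorem~\ref{thm:twostage} and Lemma~\ref{lm:count}, there are boundedly many pieces in the root block and below each $R$. This bounds $\|g\|$.
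\end{proof}

We next show that a large fan minor can always be turned into a large element of the Graver basis.

\begin{lemma}
\label{lm:fan}
Let $n\ge3$. The incidence matrix of an orientation of $F_n$ has a $5$-scaling with $c_\infty\le30$ and $g_\infty\ge3n-6$. More generally, if $c_\infty(A)\le c$ and $M(A)$ has a minor isomorphic to $M(F_n)$, then $A$ has a $5cD^2$-scaling with $g_\infty\ge3n-6$.
\end{lemma}

\begin{proof}
Let $w_1\cdots w_n$ be the path of $F_n$ and let $w_0$ be the remaining vertex. Orient the edges as $a_j=w_0w_j$ and $p_j=w_jw_{j+1}$ for $1\le j<n$, and $e=w_nw_0$. Assign to every edge $i$ a modulus $m_i$ and a value $\phi_i$ as follows.
\[
\begin{array}{c|cccccc}
i & a_1 & a_j,\ j\mbox{ even} & a_j,\ j\ge3\mbox{ odd} & p_j,\ j\mbox{ even} & p_j,\ j\mbox{ odd} & e\\ \hline
m_i & 2 & 1 & 5 & 3 & 2 & 1\\
\phi_i & 2 & 1 & 5 & 3j-3 & 3j-1 & \phi_{p_{n-1}}
\end{array}
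\]
Call a circulation $\psi$ \emph{admissible} if $\psi_i$ is an integer multiple of $m_i$ for every edge $i$. Then $\phi$ is an admissible circulation with $\phi_e\ge3n-6$.

We claim that the only admissible circulations $\psi\sqsubseteq\phi$ are $0$ and $\phi$. On each edge $a_j$, the value of $\psi$ is $0$ or $m_{a_j}$. Replacing $\psi$ by $\phi-\psi$ if necessary, assume that $\psi_{a_1}=0$. If $\psi\ne0$, let $j\ge2$ be the least index with $\psi_{a_j}\ne0$. Then $\psi_{p_j}=m_{a_j}$. But $3$ does not divide $1$ and $2$ does not divide $5$, so $\psi$ is not admissible. This proves the claim.

Multiply each column $i$ of the incidence matrix by $m_i$. The integer kernel of the resulting matrix consists of the vectors $(\psi_i/m_i)_i$ for admissible $\psi$. Its circuits have entries at most $30$, and by the claim, $(\phi_i/m_i)_i$ lies in its Graver basis. This proves the first statement.

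For the second statement, identify the ground set $X$ of the minor with the edge set of $F_n$. Choose a basis $B$ as in (N4), and let $W'$ be the kernel of $[I\mid -N[X]]$. Binary matroids are uniquely representable over every field~\cite[Proposition 6.6.5]{Oxley}. So there are non-zero rationals $\rho_i$, one of which can be taken to be $1$, such that $W'$ consists of the vectors $(\rho_i\psi_i)_{i\in X}$ for circulations $\psi$. By (N4), every circuit of $W'$ is proportional to the restriction of a circuit of $A$. Any two edges of $F_n$ lie on a common cycle, and hence $\rho_i\in\Sigma_c$ for all $i$.

Let $S$ be the diagonal matrix with entries $D^2|\rho_i|m_i$ for $i\in X$ and with entries $1$ elsewhere. Then $AS$ is a $5cD^2$-scaling of $A$. For a circulation $\psi$, let $x(\psi)$ be the unique vector of $\ker A$ that vanishes on $F\setminus X$ and has entries $D^2\rho_i\psi_i$ on $X$. Set $y(\psi)=S^{-1}x(\psi)$. This vector lies in $\ker AS$, and its entries on $X$ are $\pm\psi_i/m_i$.

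The entries of $x(\phi)$ on $F$ are multiples of $D$, so its entries on $B\setminus X$ are integers by (N1). Hence, $y(\phi)$ is integral. Every integer vector $y\sqsubseteq y(\phi)$ of $\ker AS$ vanishes on $F\setminus X$, and so it equals $y(\psi)$ for an admissible circulation $\psi\sqsubseteq\phi$. By the claim, $y(\phi)$ lies in the Graver basis of $AS$. Its entry indexed by $e$ has absolute value at least $3n-6$.
\end{proof}

We can now prove the characterization.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Assume (a). Since $c_\infty\le g_\infty$, there is a bound $c$ on $c_\infty$ in $\calA$. If every fan matroid were a minor of $M(A)$ for some $A\in\calA$, then $g_\infty$ would be unbounded on the $5cD^2$-scalings by Lemma~\ref{lm:fan}. So (b) holds.

Assume (b), let $c$ bound $c_\infty$ on $\calA$, and fix a prime $p>c$. Let $N$ be a standard matrix of some $A\in\calA$. The determinant of a non-singular submatrix of $N$ is, up to sign, the product of the pivots in Gaussian elimination. By (N1) and (N2), each pivot is a non-zero element of $\Sigma_c$, so its numerator and denominator are coprime to $p$. Hence, the reduction of $N$ modulo $p$ has the same non-singular submatrices as $N$, and $M(A)$ is representable over the field with $p$ elements. Theorem~\ref{thm:fanminor} now yields (c).

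Assume (c). Lemma~\ref{lm:extension} with $X=E$ yields (d), since the vector $z_E$ is empty.

Finally, assume (d). Let $A'$ be an $s$-scaling of $A\in\calA$, and let $H$ be a $k$-arboreal extension of $A$. Applying the same scaling to the corresponding columns of $H$ gives an extension $H'$ of $A'$, which is $k'$-arboreal with $k'$ depending only on $k$ and $s$. Lift an element $g$ of the Graver basis of $A'$ to the integer kernel of $H'$, and write the lift as a conformal sum of elements of the Graver basis of $H'$. By the minimality of $g$, one of the summands projects to $g$. So $g_\infty(A')\le g_\infty(H')$, and (a) follows from Lemma~\ref{lm:arboreal}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:minor}]
If $\calM$ contains all fan matroids, then no function $f$ exists by the first part of Lemma~\ref{lm:fan}. Otherwise, for each $c$, the matrices with $M(A)\in\calM$ and $c_\infty(A)\le c$ satisfy (b) in Theorem~\ref{thm:main}. So $g_\infty$ is bounded on them.
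\end{proof}

\section{Integer programming}
\label{sec:alg}

The algorithm combines Graver basis augmentation~\cite{EHKKLO,HOW} with dynamic programming over a branch-decomposition, as used by Cunningham and Geelen~\cite{CG}. What makes it a fixed parameter algorithm is that the tables have bounded size.

\begin{proof}[Proof of Theorem~\ref{thm:alg}]
We bring $A$ to standard form and transform $b$ accordingly. The branch-width of $M(A)$ is bounded in terms of its branch-depth~\cite{DKO}. So the algorithm of Oum and Seymour~\cite{OS} finds, in fixed parameter time, a rooted binary tree with the set of leaves $E$ such that the set $X$ of leaves below any node satisfies $\lambda(X)\le w$, where $w$ is bounded. We call these sets \emph{displayed}.

We first show that there is a bounded $K$ such that $\|g\|\le K$ and $A_Xg_X\in\Gamma(G_X,K)$ for every element $g$ of the Graver basis of $A$ and every displayed set $X$. By (D), both $X$ and $E\setminus X$ are $(d,d+w)$-decomposable. By Lemma~\ref{lm:tame}, they are $K'$-tame for a bounded $K'$. Write $g_X$ and $g_{E\setminus X}$ as conformal sums of elements of the Graver bases of $W_X$ and $W_{E\setminus X}$. The images of these pieces under $A$ lie in $\Gamma(G_X,K')$, which has bounded size. Apply Theorem~\ref{thm:twostage} and Lemma~\ref{lm:count} to the matrix whose columns are the vectors of this set. It follows that there are boundedly many pieces, which gives $K$.

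Let $\varphi=\sum_i\varphi_i$, let $x$ be a feasible solution, and let $\alpha\in\NN$. We minimize $\varphi(x+\alpha h)$ over the integer vectors $h$ such that $\|h\|\le K$, $\ell\le x+\alpha h\le u$, and $A_Xh_X\in\Gamma(G_X,K)$ for all displayed sets $X$. The last condition for $X=E$ says that $Ah=0$. For each displayed set $X$ and each attainable value of $A_Xh_X$, we store a best partial vector $h_X$. The table of a node is computed from those of its two children, and it has bounded size by~\eqref{eq:gamma}. The resulting step is at least as good as every feasible step $\alpha g$ with $g$ in the Graver basis.

The rest is the standard augmentation scheme. If $x^*$ is optimal, then $x^*-x$ is a conformal sum of at most $2n$ vectors $\alpha_jg^j$, where $\alpha_j\in\NN$ and $g^j$ is in the Graver basis. By separable convexity, one of them decreases $\varphi$ by at least $(\varphi(x)-\varphi(x^*))/2n$; see~\cite{HOW,Onn} for both facts. Rounding its coefficient down to a power of two loses at most half of this decrease. So trying all powers of two $\alpha\le\|u-\ell\|$ and taking the best step reduces the gap to the optimum by a factor of at most $1-1/4n$. As $\varphi$ is integer-valued, polynomially many iterations reach the optimum.

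To find an initial solution, we compute an integer solution of $Ax=b$, if there is one, and enlarge the box $[\ell,u]$ to contain it. We then use the same procedure to minimize the $\ell_1$-distance to the original box, which is a separable convex function. The program is feasible if and only if the minimum is zero.

The last assertion of the theorem follows from Theorem~\ref{thm:main}.
\end{proof}

\section{Concluding remarks}
\label{sec:concl}

We finish with two remarks on the form of the characterization.

The sparse form for the $\ell_1$-norm in~\cite{BKKPS} is reached by row operations alone. In our setting, the auxiliary variables cannot be avoided. Consider $n$ groups of $n$ variables and the equations stating that all groups have the same sum. One auxiliary variable for the common sum gives an arboreal extension with a bound independent of $n$. Suppose that a row-equivalent matrix has incidence tree-depth $h<n$. Its columns within each group are identical, so any two rows with a common non-zero column have at least $n$ such columns. These two rows must be comparable in the elimination forest, and hence the dual tree-depth is at most $h$. Since the matroid has a circuit with $n$ elements, \cite[Theorems 1 and 10]{BKKPS} give $h\ge\log_2n$.

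A description of all matrices with bounded $g_\infty$ has to involve arithmetic conditions, as the example in the introduction shows. We propose a candidate. For a basis $B$, project the integer kernel of $A$ to the coordinates outside $B$. Consider the kernel vectors whose projections are $\sqsubseteq$-minimal non-zero vectors of the resulting lattice, and let $\gamma(A)$ be their largest $\ell_\infty$-norm over all bases $B$. Then $c_\infty(A)\le\gamma(A)\le g_\infty(A)$. The large vector in the scaled incidence matrix of Lemma~\ref{lm:fan} is of this kind, with $B$ formed by the edges $p_j$ and $e$.

\begin{problem}
Is $g_\infty(A)$ bounded by a function of $\gamma(A)$?
\end{problem}

By Theorem~\ref{thm:ud}, the answer is positive for matrices of bounded unimodular depth.

\end{document}
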